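\documentclass[aps,onecolumn,amsmath,amssymb]{revtex4}
\newcommand{\Je}{J_{\rm eff}}
\begin{document}

\title{Super--Bloch oscillations of interacting atoms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Super--Bloch oscillations (SBOs) of cold atoms in a driven, tilted lattice are described by a one-particle formula, which contains a renormalized tunneling amplitude $\Je$ and a field-dependent phase. We extend this formula to any fixed number of unbound atoms with a contact interaction of any strength. We prove that the extension is exact over a full oscillation in the limit of small detuning, provided the driving frequency obeys $\omega\ge4|\Je|$. The wavefunction acquires a second phase correction, an ordered product of two-body scattering matrices. For the Fermi--Hubbard chain at high frequency, each period acts as the square of the factorized $N$-body scattering matrix. The frequency condition is sharp: below it, two atoms perform a quantum walk whose step, in lattice sites, is the inverse of the relative detuning.
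\end{abstract}
\maketitle

\section{Introduction}

Experiments with cold atoms in tilted optical lattices have produced oscillations spanning hundreds of sites, by modulating the tilt close to the Bloch frequency \cite{Haller,Alberti}. These Super--Bloch oscillations (SBOs) had been anticipated theoretically \cite{Thommen}. Take a force $F_0+F\sin(\omega t+\phi)$ with $F_0=n\omega+\eta$, where $n$ is an integer and $\eta$ is a small detuning, and set $\hbar$ and the lattice constant to one. An atom with initial momentum $k$ is then displaced by
\begin{equation}
x(t)\simeq\frac{\Je}{\eta}\left[\cos(k+\Phi)-\cos(k+\Phi+\eta t)\right],
\label{KM}
\end{equation}
where
\begin{equation}
\Je=J\mathcal J_n(F_\omega),\qquad
\Phi=F_\omega\cos\phi-n\left(\phi+\frac\pi2\right),\qquad F_\omega=\frac F\omega ,
\end{equation}
and $\mathcal J_n$ is a Bessel function. The phase $\Phi$ was identified by Kudo and Monteiro \cite{KM}. It accounts for the measured trajectories at short times, and they attributed the later discrepancies mostly to interactions.

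The one-particle theory has since been extended to Floquet--Bloch bands and to general time-dependent fields \cite{AH,Hu}. Less is known with interactions. SBOs have been studied in mean-field theory \cite{KK,Diaz} and for bound pairs \cite{KM,Longhi}. For a static tilt, Ref.~\cite{Ribeiro} solved the motion of an initially trapped cloud at zero and infinite interaction, and treated finite interaction numerically and perturbatively. Spectral localization of $N$ interacting particles in a static tilt was proved in Ref.~\cite{DeRoeck}, and Ref.~\cite{Scopa} developed a hydrodynamic theory of Bloch oscillations in integrable gases without a lattice. To our knowledge, no counterpart of Eq.~(\ref{KM}) has been derived for $N$ colliding atoms at finite interaction.

We derive one here, together with the full wavefunction, and find the range of frequencies in which it holds. The interaction is not treated perturbatively, and the main result needs no high-frequency approximation. The calculation is possible because atoms which leave a common origin meet again two at a time. At each meeting the relative wavepacket has refocused to its initial size, so the meeting is an ordinary scattering event.

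Several ideas are borrowed. Scattering phases accumulated in periodically repeated collisions appear in the semiclassical theory of confined kinks \cite{Rutkevich}. Scattering theory for time-periodic Hamiltonians is standard \cite{Yajima}, and photon-assisted inelastic collisions in driven lattices are well known \cite{BC}. We also use the Birman--Krein theorem \cite{BK} and the Bethe wavefunctions of the Hubbard chain \cite{Bethe}.

Section II defines the model and Section III describes the collisions. The generalization of Eq.~(\ref{KM}) is given in Section IV. Section V follows the Fermi--Hubbard chain over many periods, and Section VI treats low frequencies. The proofs are in the appendices.

\section{Renormalized Tunneling and Unbound States}

We consider $N$ identical Bosons or Fermions, with finitely many spin states, on an infinite chain:
\begin{equation}
H_{\rm lab}(t)=-J\sum_i\cos k_i-[F_0+F\sin(\omega t+\phi)]\sum_ix_i+U\sum_{i<j}\Pi_{ij}.
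\end{equation}
Here $J>0$ and $\Pi_{ij}$ projects on $x_i=x_j$. We assume $\Je\ne0$ and $\eta=\omega/q$ with integer $q\ge2$. The SBO period $T_S=2\pi/\eta$ then contains $q$ driving periods $T=2\pi/\omega$. Negative detunings follow by reflecting the chain.

Put $u=\omega t+\phi+\pi/2$ and $g=nu-F_\omega\sin u$. The substitution $\psi_{\rm lab}=\exp[i(g+\eta t)\sum_ix_i]\psi$ gives
\begin{equation}
H(t)=-J\sum_i\cos[k_i+g(t)+\eta t]+U\sum_{i<j}\Pi_{ij},
\end{equation}
whose propagator we call $G(t,t')$. Since $g(0)=-\Phi$, all momenta from now on include the shift $\Phi$.

Expand $e^{ig(t)}=\sum_l\gamma_le^{il\omega t}$, where $\gamma_0=\mathcal J_n(F_\omega)$ and $|\gamma_l|=|\mathcal J_{n-l}(F_\omega)|$. For $U=0$ the Schr\"odinger equation is solved exactly by
\begin{align}
R(t)&=\exp\Big\{i\sum_i\Big(\frac{\Je}{\eta}[\sin(k_i+\eta t)-\sin k_i]
+J\,{\rm Re}[e^{i(k_i+\eta t)}b(t)]\Big)\Big\},\label{R}\\
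b(t)&=\sum_{l\ne0}\frac{\gamma_le^{il\omega t}}{i(l\omega+\eta)}=O(1/\omega).
\end{align}
Both $H$ and $R$ have period $T_S$.

We let $\eta\to0$ with $N,J,U,n,F_\omega$ and $\phi$ fixed, in one of two ways. In the \emph{fixed-frequency limit}, $\omega$ is also fixed. In the \emph{high-frequency limit}, $\omega\to\infty$ at any rate. A bar denotes the limiting quantity at fixed time. Thus $\bar H$ and $\bar b$ are obtained in the first case by setting $\eta=0$. In the second, $\bar b=0$ and $\bar H=-\Je\sum_i\cos k_i+U\sum_{i<j}\Pi_{ij}$. In both,
\begin{equation}
\bar R(t)=\exp\Big\{i\sum_i\big(\Je t\cos k_i+J\,{\rm Re}[e^{ik_i}\bar b(t)]\big)\Big\}.
\end{equation}
For $n=F=0$ the frequency drops out, so the high-frequency results also describe ordinary Bloch oscillations in a weak static tilt.

The wave operators of the resonant problem are the isometries
\begin{equation}
\Omega_\pm=\mathop{\text{s-lim}}_{t\to\pm\infty}\bar G(0,t)\bar R(t),
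\end{equation}
which exist by Appendix~\ref{A}. We call a state \emph{unbound} if it has the form $\Omega_+f$. At exact resonance it would separate into $N$ free atoms with momentum distribution $|f(k)|^2$. We take $\psi(0)=\Omega_+f$, with $f$ normalized and independent of $\eta$. This excludes bound pairs and larger clusters. Any given state becomes unbound, up to a vanishing error, as $U\to0$.

\section{Recollisions}

In terms of the slow time $\tau=\eta t$, a free atom is at $X_i/\eta$, where $X_i(\tau)=\Je[\cos k_i-\cos(k_i+\tau)]$. For a pair, write $k_{i,j}=\kappa\pm p$ with $|\kappa|<\pi/2$ and $p$ defined modulo $2\pi$. This covers the two momenta once, apart from a null set, and gives
\begin{equation}
X_i-X_j=4\Je\sin p\,\sin\frac\tau2\,\sin\frac{\tau_{ij}-\tau}2,\qquad \tau_{ij}=\pi-2\kappa .
\label{sep}
\end{equation}
Every pair therefore meets exactly once in $0<\tau<2\pi$, at a time independent of $p$.

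Near that time $\kappa+\tau\simeq\pi-\kappa$, and the relative motion is governed by
\begin{equation}
h_\alpha(t)=-2J\cos[\alpha+g(t)]\cos p+U\Pi
\end{equation}
with $\alpha=\pi-\kappa$. Here $\Pi$ is the rank-one projector on functions independent of $p$. In the high-frequency limit $h_\alpha$ is replaced by its time average. The free quasienergy is $\epsilon_\alpha(p)=-2\Je\cos\alpha\cos p$, and the free solution is
\begin{equation}
r_\alpha(t)=e^{i\lambda_\alpha(t)\cos p},\qquad
\lambda_\alpha(t)=2\Je t\cos\alpha+2J\,{\rm Re}[e^{i\alpha}\bar b(t)].
\end{equation}
With $G_\alpha$ the propagator of $h_\alpha$, define for $\cos\alpha\neq0$
\begin{equation}
\Omega_\pm(\alpha)=\mathop{\text{s-lim}}_{t\to\pm\infty}G_\alpha(0,t)r_\alpha(t),\qquad
s(\alpha)=\Omega_+(\alpha)^\dagger\Omega_-(\alpha).
\end{equation}

The Birman--Krein theorem \cite{BK} concerns unitaries $V,V_0$ whose difference is trace class. It states that the strong limits of $V^{-m}V_0^m$ as $m\to\pm\infty$ exist on the absolutely continuous subspace of $V_0$, and that both map it onto that of $V$. By Duhamel's formula, $G_\alpha(T,0)-e^{-iT\epsilon_\alpha}$ has trace norm at most $|U|T$. Hence $s(\alpha)$ is unitary. It commutes with $e^{-iT\epsilon_\alpha}$, because $G_\alpha(T,0)\Omega_\pm(\alpha)=\Omega_\pm(\alpha)e^{-iT\epsilon_\alpha}$. It is the identity on odd functions of $p$, which $\Pi$ annihilates.

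If $\omega\ge4|\Je|$, the function $e^{-iT\epsilon_\alpha(p)}$ is injective on $0<p<\pi$. On even functions $s(\alpha)$ must then be multiplication by a phase factor $\sigma(\alpha,p)$, so the collision is elastic. For identical atoms we represent it by the spin matrix
\begin{equation}
S_{ij}(k)=1+(\sigma_{ij}-1)\frac{1\pm P_{ij}}2,\qquad \sigma_{ij}=\sigma(\pi-\kappa,p),
\end{equation}
where $P_{ij}$ exchanges the spins and the upper sign is for Bosons. In the high-frequency limit, matching an incoming and an outgoing even wave at $x_i=x_j$ gives the usual value
\begin{equation}
\sigma_{ij}=\frac{|v_i-v_j|-iU}{|v_i-v_j|+iU},\qquad v_i=\Je\sin k_i .
\label{sigma}
\end{equation}

\section{Super--Bloch Oscillations}

Let $\Sigma(\tau)$ be the product of the matrices $S_{ij}(k)$ over all pairs with $\tau_{ij}<\tau$, with later collisions to the left. Let $x(t)$ now be the mean displacement of the center of mass, that is, the time integral of its mean velocity. Our main result, proved in Appendices~\ref{A} and \ref{B}, is the following.

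\emph{Take the fixed-frequency limit with $\omega\ge4|\Je|$, or the high-frequency limit. For every $N$, every real $U$ and every unbound state,}
\begin{align}
&\big\|G(\tau/\eta,0)\,\Omega_+f-R(\tau/\eta)\,\Sigma(\tau)f\big\|\to0\qquad(0<\tau<2\pi),\label{flight}\\
&\big\|G(T_S,0)\,\Omega_+f-\Omega_-\Sigma(2\pi)f\big\|\to0.\label{return}
\end{align}
\emph{Moreover, uniformly for $0\le\tau\le2\pi$,}
\begin{equation}
\eta\,x(\tau/\eta)\to\Je\,{\rm Re}\big[C(1-e^{i\tau})\big],\qquad
C=\frac1N\sum_i\int e^{ik_i}|f(k)|^2d^Nk .
\label{law}
\end{equation}

For $U=0$ and a narrow momentum distribution, Eq.~(\ref{law}) reduces to Eq.~(\ref{KM}). For $U\ne0$ the motion is still a pure sinusoid, because an elastic collision can only exchange two momenta. Its amplitude and phase, however, are set by the momenta with which the atoms leave the initial cloud. The wavefunction also acquires the factor $\Sigma$, which remains finite as $\eta\to0$.

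In the high-frequency limit we can compare $C$ with its non-interacting value $C_0=N^{-1}\sum_i\langle e^{ik_i}\rangle$, where the brackets refer to $\psi(0)$. The intertwining relation $\bar H\Omega_+=-\Omega_+\Je\sum_i\cos k_i$ gives
\begin{equation}
{\rm Re}\,C={\rm Re}\,C_0-\frac{U}{N\Je}\sum_{i<j}\langle\Pi_{ij}\rangle .
\end{equation}
The displacement at half period is thus $-2\langle\bar H\rangle/(N\eta)$ to leading order, with the interaction energy included. For $N=2$ the intertwining relation holds at each $\kappa$, and so determines both amplitude and phase:
\begin{equation}
C=C_0-\frac U{2\Je}\big\langle(1+i\tan\kappa)\,\Pi_{12}\big\rangle .
\end{equation}
These two formulas are exact in $U$.

\section{Revivals}

At $t=T_S$ all the atoms collide together, and in general they need not emerge unbound. For spin-$\frac12$ Fermions in the high-frequency limit they do, because $\bar H$ is integrable. Label the atoms so that $v_1>\dots>v_N$. For $i<j$, Eq.~(\ref{sigma}) gives
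\begin{equation}
S_{ij}=\frac{v_i-v_j+iUP_{ij}}{v_i-v_j+iU},
\label{Yang}
\end{equation}
and the factorized scattering matrix of the untilted chain is
\begin{equation}
\mathcal S=(S_{N-1,N})\cdots(S_{2N}\cdots S_{23})(S_{1N}\cdots S_{12}).
\end{equation}
Appendix~\ref{C} shows that $\Omega_-=\Omega_+\mathcal S$ and that $\Sigma(2\pi)=\mathcal S$, whatever the order of the recollisions. Equation~(\ref{return}) can then be iterated.

\emph{For spin-$\frac12$ Fermions in the high-frequency limit, for every $N$ and $U$ and any fixed number $m$ of periods,}
\begin{equation}
\big\|G(mT_S,0)\,\Omega_+f-\Omega_+\mathcal S^{2m}f\big\|\to0 .
\label{revival}
\end{equation}

Since $\mathcal S$ is unitary at each $k$, the oscillation (\ref{law}) repeats without damping. The state itself returns with amplitude $\int f^\dagger\mathcal S^{2m}f\,d^Nk$. For two atoms in a singlet this is
\begin{equation}
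\int|f|^2\exp\Big[-4im\arctan\frac U{|v_1-v_2|}\Big]d^2k .
\end{equation}
For $U\neq0$ it tends to zero at large $m$, by the Riemann--Lebesgue lemma. The revivals thus collapse while the center of mass keeps oscillating. Modulo $2\pi$, the phase per period is proportional to $U$ at weak coupling and to $1/U$ at strong coupling. The beat frequencies of Ref.~\cite{Ribeiro} scale in the same way.

\section{Quantized Displacements}

For $\omega<4|\Je|$ a collision can exchange quanta with the drive. We solve this case for two atoms. As a function of $\zeta$, the operator $e^{i\zeta\epsilon_\alpha}s(\alpha)e^{-i\zeta\epsilon_\alpha}$ has period $T$, so
\begin{equation}
e^{i\zeta\epsilon_\alpha}s(\alpha)e^{-i\zeta\epsilon_\alpha}=\sum_le^{il\omega\zeta}s_l(\alpha).
\label{channels}
\end{equation}
The coefficient $s_l$ raises $\epsilon_\alpha$ by $l\omega$. It vanishes when $|l|\omega$ exceeds the bandwidth $4|\Je\cos\alpha|$, so the sum is finite.

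The recollision takes place at $t_c=(\pi-2\kappa)/\eta$. The phase of the drive at that moment is given by
\begin{equation}
y=e^{i\omega t_c}=(-1)^qe^{-iq(k_1+k_2)} .
\end{equation}
Up to a sign, $y$ translates both atoms by $q$ sites. This leads to the following result (Appendix~\ref{A}).

\emph{For $N=2$ in the fixed-frequency limit, for every $\omega$, $U$ and $m$,}
\begin{equation}
\big\|G(mT_S,0)\,\Omega_+f-\Omega_+M(y)^mf\big\|\to0,\qquad
M(y)=s(\kappa)\sum_ly^l\,s_{-l}(\pi-\kappa).
\label{walk}
\end{equation}

Write $M(y)^mf=\sum_ly^lf_l^{(m)}$. The vectors $f_l^{(m)}$ do not depend on $q$, so the terms separate in space as $q\to\infty$. After $m$ periods the two atoms are found together near site $lq$ with probability $\|f_l^{(m)}\|^2$. This is a discrete-time quantum walk. Its step, $q=\omega/\eta$ sites, is independent of $J$, $U$ and $F$. For $\omega\ge4|\Je|$ only $l=0$ occurs, and each period multiplies the even part of $f$ by $\sigma(\kappa,p)\sigma(\pi-\kappa,p)$.

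The frequency condition of Section IV is sharp (Appendix~\ref{D}). \emph{Let $n=1$. For all but countably many $F_\omega$, every $\omega<4|\Je|$ and all sufficiently small $U\neq0$, there are unbound states which end the first period $q$ sites away with a probability that stays positive as $q\to\infty$.} For these states Eq.~(\ref{return}) cannot hold.

The experiment of Ref.~\cite{Haller} had $\omega/2\pi\approx100$ Hz, or $\omega\approx0.6$ ms$^{-1}$. The fit $J\approx1.06$ ms$^{-1}$ of Ref.~\cite{KM} gives $4\Je\approx2.4$ ms$^{-1}$ at $F_\omega=1.52$. The low-frequency regime is therefore accessible, although a two-atom calculation does not describe that dense condensate.

\section{Conclusion}

We have obtained the small-detuning limit of SBOs for $N$ unbound atoms at any interaction strength. For $\omega\ge4|\Je|$ the one-particle law survives with a modified amplitude and phase, and the wavefunction gains a product of scattering matrices. At lower frequencies, collisions displace two atoms by multiples of $\omega/\eta$ sites.

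These are limits at fixed $N$ and a fixed number of periods, and we have not estimated the rate of convergence. For $N\ge3$ they extend beyond the first period only in the integrable case. Mixtures containing bound pairs, and gases at finite density, are not covered.

\appendix

\section{A single collision}\label{A}

We use three estimates repeatedly.

(i) Let $t_*$ be a multiple of $T$ with $\eta t_*\to\theta$, and fix $L$. Then $G(t_*+t,t_*+t')$ converges in norm, uniformly for $|t|,|t'|\le L$, to the propagator of $\bar H$ with $k_i\to k_i+\theta$. At fixed frequency the two Hamiltonians differ by $o(1)$. At high frequency the time integral of their difference is $o(1)$, and one integration by parts in Duhamel's formula suffices. The same holds for a pair at fixed $\kappa$.

(ii) At fixed $\kappa$, $R(t)$ depends on $p$ only through $e^{i\Lambda(t)\cos p}$, where
\begin{align}
\Lambda(t)&=\frac{2\Je}\eta[\sin(\kappa+\eta t)-\sin\kappa]+2J\,{\rm Re}[e^{i(\kappa+\eta t)}b(t)]\nonumber\\
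&=\frac{4\Je}\eta\sin\frac{\eta t}2\,\sin\frac{\tau_{ij}-\eta t}2+O(1).
\label{Lambda}
\end{align}
If $\chi$ is smooth and vanishes near $p=0,\pi$, two integrations by parts in $p$ give
\begin{equation}
\|\Pi e^{i\Lambda\cos p}\chi\|\le K_\chi(1+|\Lambda|)^{-2},
\label{decay}
\end{equation}
with a constant $K_\chi$. For the resonant problem $\Lambda$ is replaced by $\lambda_\kappa$, and the bound is integrable in time if $\chi$ also vanishes near $\cos\kappa=0$. Functions with these properties for every pair are dense. On them $\partial_t[\bar G(0,t)\bar R(t)\chi]$ has an integrable norm, with integral $O(|U|)$. This is Cook's argument. It shows that $\Omega_\pm$ and $\Omega_\pm(\alpha)$ exist, and that $\Omega_+$ tends strongly to the unitary $\bar R(0)$ as $U\to0$.

(iii) The interaction-picture propagator $W(t,t')=R(t)^\dagger G(t,t')R(t')$ obeys
\begin{equation}
\|[W(t,t')-1]\chi\|\le|U|\sum_{i<j}\int_{t'}^t\|\Pi_{ij}R(t'')\chi\|\,dt''.
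\label{Duhamel}
\end{equation}
Because $W$ is unitary, convergence to zero on a dense set of $\chi$ extends to all $\chi$, uniformly on compact sets.

Now take two atoms at fixed $\kappa$, with $\alpha=\pi-\kappa$ and $0<\tau_1<\tau_{12}<\tau_2<2\pi$. Write $t_c=\tau_{12}/\eta=t_*+\zeta$, with $t_*$ a multiple of $T$ and $0\le\zeta<T$. We claim that
\begin{equation}
W(\tau_2/\eta,\tau_1/\eta)-e^{-i\zeta\epsilon_\alpha}s(\alpha)e^{i\zeta\epsilon_\alpha}\to0\quad\text{strongly.}
\label{one}
\end{equation}
Since $\sin\alpha=\sin\kappa$, Eq.~(\ref{Lambda}) gives, for $|t|\le L$,
\begin{equation}
\Lambda(t_*+t)=\lambda_\alpha(t)-2\Je\zeta\cos\alpha+o(1).
\end{equation}
Together with (i), this yields in norm
\begin{equation}
W(t_*+L,t_*-L)=e^{-i\zeta\epsilon_\alpha}\big[r_\alpha(L)^\dagger G_\alpha(L,-L)r_\alpha(-L)\big]e^{i\zeta\epsilon_\alpha}+o(1).
\end{equation}
As $L\to\infty$ the bracket tends weakly to $s(\alpha)$, and hence strongly, since both are unitary.

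On the two remaining parts of $[\tau_1/\eta,\tau_2/\eta]$ we have $|\Lambda(t)|\ge c|t-t_*|-O(1)$, with $c>0$ independent of $\eta$. By Eqs.~(\ref{decay}) and (\ref{Duhamel}), $W$ on each part tends strongly to the identity as $L\to\infty$, uniformly in $\eta$. As $\zeta$ varies, the vectors $e^{i\zeta\epsilon_\alpha}\chi$ and $e^{-i\zeta\epsilon_\alpha}s(\alpha)e^{i\zeta\epsilon_\alpha}\chi$ stay in compact sets. Taking $\eta\to0$ and then $L\to\infty$ proves Eq.~(\ref{one}).

Next consider the ends of the period. On $[L,\tau_1/\eta]$ we have $|\Lambda|\ge ct-O(1)$, and on $[\tau_2/\eta,T_S-L]$ we have $|\Lambda|\ge c(T_S-t)-O(1)$. On both intervals $W$ again tends to the identity as $L\to\infty$, uniformly in $\eta$. By (i) and periodicity,
\begin{align}
R(L)^\dagger G(L,0)\Omega_+\chi&\to\bar R(L)^\dagger\bar G(L,0)\Omega_+\chi,\\
G(T_S,T_S-L)R(T_S-L)\chi&\to\bar G(0,-L)\bar R(-L)\chi .
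\end{align}
The right-hand sides tend to $\chi$ and $\Omega_-\chi$ as $L\to\infty$. Therefore
\begin{equation}
R(\tau_1/\eta)^\dagger G(\tau_1/\eta,0)\Omega_+\chi\to\chi,\qquad
G(T_S,\tau_2/\eta)R(\tau_2/\eta)\chi\to\Omega_-\chi ,
\label{ends}
\end{equation}
uniformly for $\chi$ in compact sets.

For $N=2$ and fixed $\kappa$ we have $\Omega_\pm=\Omega_\pm(\kappa)$, and $\Omega_-(\kappa)=\Omega_+(\kappa)s(\kappa)$ because the two ranges coincide. Also $e^{i\omega\zeta}=y$. Equations~(\ref{channels}), (\ref{one}) and (\ref{ends}), with dominated convergence in $\kappa$, give Eq.~(\ref{walk}) for $m=1$. For the induction on $m$, note that $M(y)^mf$ is a finite sum of powers of $y$ applied to fixed vectors, and that $y$ is unitary and commutes with $G$ and $\Omega_+$.

\section{Many atoms}\label{B}

We work on the space of distinguishable atoms. The projector $\mathcal A$ on symmetric or antisymmetric states commutes with $G$, $R$, $\Omega_\pm$ and $\Sigma$.

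Fix $\tau\in(0,2\pi]$. Call $k$ generic if the $k_i$ are distinct and the $\tau_{ij}$ are distinct from each other and from $0$, $\tau$ and $2\pi$. Generic points form an open set of full measure. Around each of them, Eq.~(\ref{sep}) allows us to choose a constant $c>0$, then intervals $I_{ij}$ of slow time with a common length $\Delta\le c/(6J)$, and then a closed box $D$ of generic points, with these properties:
\begin{itemize}
\item The closed intervals $I_{ij}$ are disjoint and avoid $0$, $\tau$ and $2\pi$.
\item For $k\in D$, the time $\tau_{ij}(k)$ is interior to $I_{ij}$.
\item For $k\in D$, every other pair has $|X_{i'}-X_{j'}|\ge2c$ throughout $I_{ij}$.
\end{itemize}
Finite sums of vectors $\mathcal A\chi$, with $\chi$ supported in such boxes, are dense. It is therefore enough to treat one such $\chi$.

On the stretches between the points $\tau<2\pi$ and the intervals $I_{ij}$, and between successive intervals, every pair has $|\Lambda|\ge c'/\eta$ on $D$ for some $c'>0$. There $W\chi\to\chi$, by Eqs.~(\ref{decay}) and (\ref{Duhamel}). At the two ends of the period the bounds leading to Eq.~(\ref{ends}) hold for all pairs, uniformly on $D$, so that equation remains true.

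It remains to cross an interval $I_{ij}=[\tau_1,\tau_2]$. For any other pair, Eq.~(\ref{R}) shows that
\begin{equation}
R(\tau_1/\eta)^\dagger\,\eta(x_{i'}-x_{j'})\,R(\tau_1/\eta)\to X_{i'}(\tau_1)-X_{j'}(\tau_1)
\end{equation}
on smooth functions of $k$. These form a common core, so bounded continuous functions of the operators converge strongly. Hence $R(\tau_1/\eta)\chi=\psi'+o(1)$, where $\psi'$ is supported on configurations in which every pair other than $(i,j)$ is at least $c/\eta$ sites apart.

Let $G_{ij}$ be the propagator with only the interaction $U\Pi_{ij}$ retained, and put $\rho=|x_{i'}-x_{j'}|$. Conjugate its Hamiltonian by $e^{-\rho}$. Only four hopping terms change, so the anti-Hermitian part has norm at most $4(J/2)\sinh1<3J$. Throughout the interval, therefore,
\begin{equation}
\|\Pi_{i'j'}G_{ij}\psi'\|\le\|e^{-\rho}G_{ij}\psi'\|\le e^{3J\Delta/\eta}\|e^{-\rho}\psi'\|\le e^{-c/(2\eta)}\|\psi'\| .
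\end{equation}
The interval lasts a time $\Delta/\eta$, so Duhamel's formula lets us replace $G$ by $G_{ij}$ with error $o(1)$.

The propagator $G_{ij}$ conserves $\kappa$ and the other momenta. We apply Eq.~(\ref{one}) at fixed values of these and use dominated convergence. The collision is elastic, so the factors containing $\zeta$ cancel, and
\begin{equation}
W(\tau_2/\eta,\tau_1/\eta)\chi\to\Big[1+(\sigma_{ij}-1)\frac{1+E_{ij}}2\Big]\chi ,
\end{equation}
where $E_{ij}$ exchanges $k_i$ and $k_j$. Now $E_{ij}$ commutes with $\sigma_{ij}$, and $\mathcal AE_{ij}=\pm\mathcal AP_{ij}$. The interval therefore maps $\mathcal A\chi$ to $\mathcal AS_{ij}\chi$ in the limit. Since $S_{ij}\chi$ is again supported in $D$, we can repeat the step for the next interval. This proves Eqs.~(\ref{flight}) and (\ref{return}).

Finally, let $C_\eta(\tau)$ be the expectation of $N^{-1}\sum_ie^{ik_i}$ at time $\tau/\eta$. The velocity operator is $(J/N)\sum_i\sin(k_i+g+\eta t)$, so
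\begin{equation}
\eta\,x(\tau/\eta)=J\,{\rm Im}\int_0^\tau C_\eta(\tau')\,e^{ig(\tau'/\eta)+i\tau'}d\tau' .
\end{equation}
We have $|C_\eta|\le1$. Equation~(\ref{flight}) gives $C_\eta(\tau')\to C$ for $0<\tau'<2\pi$, because $R$ and $\Sigma$ are unitary at each $k$. By dominated convergence we may replace $C_\eta$ by $C$, uniformly in $\tau$. The remaining integral is $\gamma_0(e^{i\tau}-1)/i+O(\eta/\omega)$, which gives Eq.~(\ref{law}).

\section{Factorized scattering}\label{C}

We use the Bethe solution of the Hubbard chain in the following form \cite{Bethe}. Take real momenta with $v_1>\dots>v_N$. Assign a spin matrix $B_o$ to each ordering $o$ of the labels, starting from $B_{12\dots N}=1$. An exchange of neighbors $\dots ij\dots\to\dots ji\dots$ with $i<j$ multiplies $B_o$ on the left by the matrix (\ref{Yang}). By the Yang--Baxter equation the result does not depend on the sequence of exchanges, and in particular $B_{N\dots21}=\mathcal S$.

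For every spin vector $a$ there is then a bounded eigenfunction of $\bar H$ with energy $-\Je\sum_i\cos k_i$. On each closed ordering sector it is a finite sum of plane waves with permuted momenta. At distinct positions it equals $\mathcal A[e^{ik\cdot x}B_{o(x)}a]$, where $o(x)$ is the left-to-right order of the atoms.

Superpose these eigenfunctions with a smooth amplitude $a=\chi(k)$ supported in a small box. This gives a square-summable solution of the Schr\"odinger equation, built from the free packets $\bar R(t)B_o\chi$. At large $|t|$ each packet concentrates where $x_i/t\simeq v_i$. Coinciding positions thus carry vanishing weight. Only $o=12\dots N$ survives as $t\to-\infty$, and only $o=N\dots21$ as $t\to+\infty$. The solution at $t=0$ is therefore both $\Omega_-\mathcal A\chi$ and $\Omega_+\mathcal A\mathcal S\chi$. By density, $\Omega_-=\Omega_+\mathcal S$.

Now follow the curves $X_i(\tau)$ for generic $k$. At small $\tau>0$ their order, read from right to left, is $12\dots N$. By Eq.~(\ref{sep}) each pair crosses exactly once before $2\pi$. The crossing times are distinct, so each crossing exchanges two neighbors. The crossings thus form an allowed sequence of exchanges from $12\dots N$ to $N\dots21$, and $\Sigma(2\pi)=B_{N\dots21}=\mathcal S$.

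\section{Inelastic threshold}\label{D}

Let $\chi$ and $\chi'$ be smooth even functions vanishing near $p=0,\pi$. Iterating Duhamel's formula gives
\begin{equation}
\langle\chi',[s(\alpha)-1]\chi\rangle=-iU\int\langle r_\alpha\chi',\Pi r_\alpha\chi\rangle\,dt+O(U^2).
\end{equation}
The remainder is at most $U^2\int\|\Pi r_\alpha\chi'\|dt\int\|\Pi r_\alpha\chi\|dt$, which is finite by Eq.~(\ref{decay}). The function $\lambda_\alpha$ is the sum of a linear and a periodic part. Expanding the exponential of the periodic part in a Fourier series, we find that the integral equals
\begin{equation}
\sum_l\beta_l\iint\chi'(p')^*\chi(p)\,\delta[\epsilon_\alpha(p')-\epsilon_\alpha(p)-l\omega]\,dp\,dp',\qquad
\beta_l=\frac1T\int_0^T\exp\frac{il\omega\lambda_\alpha(t)}{2\Je\cos\alpha}\,dt .
\end{equation}
Suppose $\omega<4|\Je\cos\alpha|$. We can choose nonnegative $\chi,\chi'$ concentrated near momenta with $\epsilon_\alpha(p')-\epsilon_\alpha(p)=\omega$, so that only $l=1$ contributes. If $\beta_1\neq0$, then $s_1(\alpha)\neq0$ for small $U\ne0$. The estimates are locally uniform in $\alpha$, so this holds on an interval of $\alpha$.

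It remains to examine $\beta_1$. Regard $g$ as a function of $u$, and put $I_c(u)=\int_0^u\cos g\,du'$ and $I_s(u)=\int_0^u\sin g\,du'$. The first is odd and the second is even. Since $\dot\lambda_\alpha=2J\cos(\alpha+g)$, the number $\beta_1$ equals, up to a phase,
\begin{equation}
\mathcal I(z,F_\omega)=\frac1\pi\int_0^\pi\cos\frac{I_c(u)}{\gamma_0}\,\exp\Big[-\frac{izI_s(u)}{\gamma_0}\Big]du,\qquad z=\tan\alpha .
\end{equation}

For $n=1$ and $F_\omega=1/2$, $g$ increases from $0$ to $\pi$ on $[0,\pi]$, so $I_s$ is injective. Then $\mathcal I$ is the Fourier transform of a nonzero measure, and $\mathcal I(z_0,1/2)\neq0$ for some real $z_0$. The function $\mathcal I(z_0,\cdot)$ is analytic on the complex plane with the zeros of $\mathcal J_1$ removed, which is connected. It therefore has at most countably many zeros. For any other $F_\omega$, $\mathcal I$ is a nonzero entire function of $z$, so its zeros are isolated.

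When $\omega<4|\Je|$, the condition $\omega<4|\Je\cos\alpha|$ holds on an interval around $\alpha=\pi$, and this interval contains points with $\beta_1\ne0$. Hence, for small $U\neq0$, some $f$ has $s_1(\pi-\kappa)f\ne0$. By Eq.~(\ref{walk}), the state $\Omega_+f$ ends the first period near site $-q$ with limiting probability $\|s_1(\pi-\kappa)f\|^2>0$.

\end{document}
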